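\documentclass[11pt,twoside]{amsart}

\usepackage[hmargin={3cm,3cm},vmargin={3cm,3cm},includehead]{geometry}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\newcommand{\rop}{\mathsf{R}}
\newcommand{\ao}{\boldsymbol{a}}
\newcommand{\ko}{\boldsymbol{k}}
\newcommand{\no}{\boldsymbol{N}}
\newcommand{\vac}{|0\rangle}
\newcommand{\wT}{\widetilde{T}}

\begin{document}

\title[Classification of boundary states]
{Tetrahedron equations and classification of multi-layer boundary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boundary states reduce the $q$-oscillator tetrahedron equations to Yang--Baxter equations. The known examples involve one or two layers. We allow any number of layers in each of three directions, bosons as well as fermions, and arbitrary entanglement within a face, and we find all boundary states with non-zero vacuum component. Apart from a degenerate case they form three families, each built from cells of at most two layers. For the bosonic $3d$ $R$-matrix with the same state on all three faces, the condition on the vacuum component is not needed.
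\end{abstract}

\maketitle

A solution of the tetrahedron equation yields solutions of the Yang--Baxter equation once the lattice is closed in one hidden direction. Closing it by a trace leads to $\mathscr{U}_q(\widehat{sl}_n)$ \cite{BS}. Sergeev \cite{S} noticed that a factorized eigenvector of the $3d$ $R$-matrix can replace the trace. He found such a boundary state by gluing two fermionic layers and arrived at $\mathscr{U}_q(D_n^{(1)})$. Kuniba and Sergeev \cite{KS} established two boundary states $\chi_1,\chi_2$ for a single bosonic $R$-matrix. These give the $R$-matrices of spin representations \cite{KS}, of $q$-oscillator representations \cite{KO2} and of generalized quantum groups \cite{KOS}.

These papers construct examples. They do not decide what happens when three or more layers are glued, and the classification envisaged in \cite{S} requires an answer to this question. Here we determine the boundary states for all numbers of layers at once. The idea is that the lowest term of a boundary state defines an invariant tensor of an operator-valued matrix, and that such a tensor can only have rank one or two.

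We first recall the $3d$ $R$-matrices. Let $q\in\mathbb{C}^\times$ not be a root of unity, $h=q-q^{-1}$ and $(x;p)_n=\prod_{j=0}^{n-1}(1-xp^j)$. A \emph{layer} $\alpha$ carries a parameter $q_\alpha\in\{q,-q^{-1}\}$. Two layers $\alpha,\beta$ meet in a Fock space $F_{\alpha\beta}$ with basis $|n\rangle$. It is bosonic ($n\geq0$) if $q_\alpha=q_\beta$ and fermionic ($n=0,1$) otherwise. On this space
\begin{equation}\label{osc}
\ao^+|n\rangle=|n+1\rangle,\quad \ao^-|n\rangle=(1-q_\alpha^{2n})|n-1\rangle,\quad
\ko|n\rangle=q_\alpha^n|n\rangle,\quad \ko'|n\rangle=-q_\alpha q_\beta^n|n\rangle,
\end{equation}
where vectors outside the range are zero. Operators in different Fock spaces commute. This is the convention of \cite{BS,KS,KOS}; the anticommuting form used in \cite{S,Ssuper} differs from it by signs. Let $X_{\alpha\beta}$ be the matrix, with rows and columns labelled by layers, that equals
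\begin{equation}
\begin{pmatrix}\ko&\ao^-\\ \ao^+&\ko'\end{pmatrix}
\end{equation}
in the rows and columns $\alpha,\beta$ and equals the unit matrix elsewhere.

The operator $\rop=\rop_{\alpha\beta\gamma}$ on $F_{\alpha\beta}\otimes F_{\alpha\gamma}\otimes F_{\beta\gamma}$ fixes the vacuum and solves the local Yang--Baxter equation
\begin{equation}\label{lyb}
\rop\,X_{\alpha\beta}X_{\alpha\gamma}X_{\beta\gamma}=X_{\beta\gamma}X_{\alpha\gamma}X_{\alpha\beta}\,\rop .
\end{equation}
If the three spaces are numbered $1,2,3$, the matrix on the left is
\[
\begin{pmatrix}
\ko_1\ko_2&\ao_1^-\ko_3+\ko_1\ao_2^-\ao_3^+&\ao_1^-\ao_3^-+\ko_1\ao_2^-\ko_3'\\
\ao_1^+\ko_2&\ko_1'\ko_3+\ao_1^+\ao_2^-\ao_3^+&\ko_1'\ao_3^-+\ao_1^+\ao_2^-\ko_3'\\
\ao_2^+&\ko_2'\ao_3^+&\ko_2'\ko_3'
\end{pmatrix},
\]
and the matrix on the right is its transpose with $\ao^+\leftrightarrow\ao^-$. For $q_\alpha=q_\beta=q_\gamma$ the solution is the bosonic $3d$ $R$-matrix \cite{KV,BS,KO1}. For $q_\alpha\neq q_\beta=q_\gamma=p$ it is the $3d$ $L$-operator \cite{BS}, which fixes $|0,0,n\rangle$ and $|1,1,n\rangle$ and has
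\begin{equation}\label{Lop}
\begin{aligned}
\rop|1,0,n\rangle&=p^n|1,0,n\rangle+(1-p^{2n})|0,1,n-1\rangle,\\
\rop|0,1,n\rangle&=|1,0,n+1\rangle-p^{n+1}|0,1,n\rangle .
\end{aligned}
\end{equation}
For $p=q_\alpha=q_\beta\neq q_\gamma$ one exchanges the spaces $1$ and $3$ here. For $p=q_\alpha=q_\gamma\neq q_\beta$ (compare the operator $\mathscr{N}$ of \cite{Y}) it fixes $|1,n,0\rangle$ and $|0,n,1\rangle$ and has
\begin{equation}\label{Nop}
\begin{aligned}
\rop|0,n,0\rangle&=p^{-n}|0,n,0\rangle+h^{-1}(p^n-p^{-n})|1,n-1,1\rangle,\\
\rop|1,n-1,1\rangle&=hp^{-n}|0,n,0\rangle-p^{-n}|1,n-1,1\rangle\qquad(n\geq1).
\end{aligned}
\end{equation}

In every case $\rop$ conserves $n_1+n_2$ and $n_2+n_3$, satisfies $\rop^2=1$, and is symmetric for the bilinear forms $\langle m|n\rangle=\delta_{mn}(q_\alpha^2;q_\alpha^2)_n$ on the spaces $F_{\alpha\beta}$. The \emph{mirror map} $F_{\alpha\beta}\to F_{\beta\alpha}$, $|n\rangle\mapsto|n\rangle$, takes $\rop_{\alpha\beta\gamma}$ to $\rop_{\gamma\beta\alpha}$. Moreover
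\begin{equation}\label{top}
\rop|a,b,c\rangle=q_\beta^{ac}\,|a+b,0,b+c\rangle+(\text{terms with }n_2>0)
\end{equation}
for $b=0$, and in the bosonic case for all $b$. For bosons these facts are contained in \cite[Section 2.1]{KOS}. For (\ref{Lop}) and (\ref{Nop}) they, as well as (\ref{lyb}), are verified by substitution on the basis vectors.

A \emph{stack} is a finite non-empty ordered set of layers. For stacks $I,J,K$ put $F_{IJ}=\bigotimes_{\alpha\in I,\beta\in J}F_{\alpha\beta}$ and
\begin{equation}\label{block}
X_{IJ}=\prod_{\alpha\in I}^{\curvearrowleft}\prod_{\beta\in J}^{\curvearrowright}X_{\alpha\beta},\qquad
\rop_{IJK}=\prod_{\alpha\in I}^{\curvearrowleft}\prod_{\beta\in J}^{\curvearrowright}\prod_{\gamma\in K}^{\curvearrowleft}\rop_{\alpha\beta\gamma},
\end{equation}
where the arrows point in the direction of increasing index. The nesting of the products is immaterial, because factors that differ in two indices commute. Splitting one stack into two and using induction, one obtains from (\ref{lyb})
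\begin{equation}\label{LYB}
\rop_{IJK}\,X_{IJ}X_{IK}X_{JK}=X_{JK}X_{IK}X_{IJ}\,\rop_{IJK}.
\end{equation}
The mirror map takes $\rop_{IJK}$ to $\rop_{KJI}$. For any four stacks we have the tetrahedron equation
\begin{equation}\label{te}
\rop_{IJK}\rop_{IJL}\rop_{IKL}\rop_{JKL}=\rop_{JKL}\rop_{IKL}\rop_{IJL}\rop_{IJK};
\end{equation}
a short proof valid for all choices of $q_\alpha$ is included below.

The \emph{degree} $\no$ is the total occupation number. A \emph{state} is a formal sum of vectors of degrees $0,1,2,\dots$, and it is \emph{normalized} if its vacuum coefficient is $1$. Three states are \emph{boundary states} if
\begin{equation}\label{bs}
\rop_{IJK}\,\psi_{IJ}\otimes\psi_{IK}\otimes\psi_{JK}=\psi_{IJ}\otimes\psi_{IK}\otimes\psi_{JK}.
\end{equation}
The transpose of $\rop_{IJK}$ is its inverse, so the bra boundary states $\overline\psi$ are exactly the transposes of the solutions of (\ref{bs}). The operator $x^{\no}\otimes(xy)^{\no}\otimes y^{\no}$ commutes with $\rop_{IJK}$. As in \cite{S,KS}, equation (\ref{te}) therefore gives
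\begin{equation}\label{ybe}
S_{IJ}(x)S_{IK}(xy)S_{JK}(y)=S_{JK}(y)S_{IK}(xy)S_{IJ}(x),\qquad
S_{IJ}(x)=\langle\overline\psi_{IJ}|x^{\no}\rop_{IJL}|\psi_{IJ}\rangle,
\end{equation}
in formal power series. The stack $L$ is the hidden direction.

\bigskip

We now describe all normalized solutions of (\ref{bs}). They are made of elementary states $\omega_{GH}(z)\in F_{GH}$, where $G$ and $H$ are small stacks called \emph{cells}. There are three types.

In the \emph{linear type} every cell is a single layer, and for bosons and fermions alike
\begin{equation}\label{om1}
\omega_{\alpha\beta}(z)=\sum_n\frac{z^n}{(q_\alpha;q_\alpha)_n}|n\rangle .
\end{equation}
The two \emph{quadratic types} are labelled by $\kappa\in\{q,-q^{-1}\}$. Put $p=-\kappa^{-1}$. A cell is either a single layer with parameter $\kappa$ or a pair of layers with parameter $p$, and
\begin{equation}\label{om2}
\omega_{GH}(z)=
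\begin{cases}
\displaystyle\sum_{n\geq0}\frac{z^n}{(\kappa^4;\kappa^4)_n}|2n\rangle,& G\text{ single, }H\text{ single},\\[4mm]
\displaystyle|0,0\rangle+\frac{z}{1-p^2}|1,1\rangle,& G\text{ a pair, }H\text{ single},\\[4mm]
\displaystyle|0,0\rangle+\frac{p^3z}{1-p^2}|1,1\rangle,& G\text{ single, }H\text{ a pair},\\[4mm]
\displaystyle\sum_{r,s\geq0}\frac{z^r(-pz)^s}{(p^2;p^2)_r(p^2;p^2)_s}
\left|\begin{matrix}s&r\\ r&s\end{matrix}\right\rangle,& G\text{ a pair, }H\text{ a pair}.
\end{cases}
\end{equation}
In the last line the rows and columns of the array of occupation numbers are labelled by $G$ and $H$. The bosonic case of (\ref{om1}) and the first line of (\ref{om2}) are the states $\chi_1$ and $\chi_2$ of \cite{KS}. The first two lines of (\ref{om2}) are the states of \cite{S}, up to the scale of $z$.

A \emph{marking} of several stacks consists of the following choices. Fix one of the three types, declare some layers \emph{idle}, cut the sequence of the remaining layers of each stack into consecutive cells of that type, and give each cell $G$ a number $u_G\neq0$. Define
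\begin{equation}\label{Om}
\Omega_{IJ}=\bigotimes_{G\subset I,\;H\subset J}\omega_{GH}(u_H/u_G),
\end{equation}
with the vacuum in every Fock space that involves an idle layer. Our theorem is the following.

\medskip
\emph{Let $I,J,K$ be arbitrary stacks and let $\psi_{IJ},\psi_{IK},\psi_{JK}$ be normalized states. The vector $\rop_{IJK}\,\psi_{IJ}\otimes\psi_{IK}\otimes\psi_{JK}$ is again a product of three states if and only if one of the following holds:}
\begin{itemize}
\item[(i)] \emph{$\psi_{IK}=\vac$, and no layer of $J$ is occupied both in $\psi_{IJ}$ and in $\psi_{JK}$;}
\item[(ii)] \emph{the three states are $\Omega_{IJ},\Omega_{IK},\Omega_{JK}$ for a marking of $I,J,K$ without idle layers in $J$.}
\end{itemize}
\emph{In both cases they satisfy {\rm(\ref{bs})}.}
\medskip

Here a layer is \emph{occupied} in a state if the state contains a basis vector with a particle in a Fock space of that layer. No dependence on spectral parameters is assumed in the theorem. The ratios $u_H/u_G$ are part of the conclusion.

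\bigskip

The proof uses four properties of the matrix
\[
T=X_{JK}=\begin{pmatrix}P&A\\ C&Q\end{pmatrix},
\]
written in blocks according to $J\cup K$.

First, an entry of $T$ is a sum over directed paths in the $J\times K$ grid. The line $\beta\in J$ meets the layers of $K$ in increasing order, and the line $\gamma\in K$ meets the layers of $J$ in decreasing order. Hence $A$ lowers the degree by one, $C$ raises it by one, and $P,Q$ preserve it. Further,
\begin{equation}\label{paths}
\begin{gathered}
P_{\beta\beta'}=0\quad(\beta<\beta'),\qquad P_{\beta\beta}=q_\beta^{\no_\beta},\qquad
Q_{\gamma\gamma'}\vac=\rho\,\delta_{\gamma\gamma'}\vac,\\
C_{\gamma\beta}\vac=(\text{non-zero number})\cdot\ao^+_{\beta\gamma}\vac,
\end{gathered}
\end{equation}
where $\no_\beta$ is the degree in $F_{\beta K}$ and $\rho=\prod_{\beta\in J}(-q_\beta)$.

Second, for a vector $\varphi$ of degree $d$,
\begin{equation}\label{sep}
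\langle0|A_{\beta_1\gamma_1}\cdots A_{\beta_d\gamma_d}\,\varphi=0\ \text{ for all indices}\quad\Longrightarrow\quad\varphi=0 .
\end{equation}
Indeed, one path in $A_{\beta\gamma}$ contributes $\ao^-_{\beta\gamma}$ times an invertible diagonal operator, and every other path contains some $\ao^-_{\beta\gamma'}$ with $\gamma'<\gamma$. By induction on $\gamma$, a vector killed by all $A_{\beta\gamma}$ is killed by all $\ao^-_{\beta\gamma}$, so it is a multiple of the vacuum. Induction on $d$ gives (\ref{sep}).

Third, by (\ref{osc}) the matrix $\left(\begin{smallmatrix}\ko&\ao^+\\ \ao^-&\ko'\end{smallmatrix}\right)$ has square $1$. Let $\wT$ be the product of the factors of $T$ in the opposite order. Since the entries of different factors commute,
\begin{equation}\label{inv}
\sum_\gamma\wT_{\gamma\delta}T_{\varepsilon\gamma}=\sum_\gamma T_{\gamma\delta}\wT_{\varepsilon\gamma}=\delta_{\varepsilon\delta}.
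\end{equation}
This holds for any product of distinct matrices $X_{\alpha\beta}$. For $T=X_{JK}$ the matrix $\wT$ is $X_{JK}$ with the orders of both stacks reversed, so it has the corresponding properties (\ref{paths}), with the same $\rho$.

Fourth, order $J\cup K$ by putting $J$ before $K$, and let $g$ be the Hecke matrix with the non-zero entries
\begin{equation}
g_{\alpha\alpha,\alpha\alpha}=q_\alpha,\qquad g_{\alpha\beta,\beta\alpha}=1\quad(\alpha\neq\beta),\qquad g_{\alpha\beta,\alpha\beta}=h\quad(\alpha<\beta).
\end{equation}
Its eigenvalues are $q$ and $-q^{-1}$. Define $g'$ in the same way with $K$ before $J$. Then
\begin{equation}\label{rtt}
g\,T_1T_2=T_1T_2\,g',\qquad\text{where }(T_1T_2)_{\alpha\beta,\gamma\delta}=T_{\alpha\gamma}T_{\beta\delta}.
\end{equation}
For a single factor $X_{\beta\gamma}$ this is equivalent to the relations $\ko\ao^\pm=q_\beta^{\pm1}\ao^\pm\ko$, $\ko'\ao^\pm=q_\gamma^{\pm1}\ao^\pm\ko'$, $[\ko,\ko']=0$, $[\ao^-,\ao^+]=h\ko\ko'$ and $(q_\beta-q_\gamma)(\ao^\pm)^2=0$, which follow from (\ref{osc}). Each successive factor in (\ref{block}) exchanges two layers that are adjacent in the current order, and this gives the general case.

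As a first application we prove (\ref{te}). Put $W=J\cup K\cup L$ and $T'=X_{JK}X_{JL}X_{KL}$. By (\ref{LYB}), the two sides of (\ref{te}) conjugate $X_{IJ}X_{IK}X_{IL}T'=X_{IW}T'$ into the same matrix. Their ratio $V$ therefore commutes with the entries of $AT'$, where $A$ is the block of $X_{IW}$. Also $\langle0|V=\langle0|$ for the vacuum of $F_{IW}$, since on this vacuum both sides reduce to $\rop_{JKL}$. Thus $\langle0|$ times any product of entries of $AT'$ annihilates $V-1$. We remove the factors $T'$ by (\ref{inv}), and (\ref{sep}) gives $V=1$.

\bigskip

Next we show that (i) and (ii) imply (\ref{bs}). For (i) this is immediate, because every $\rop_{\alpha\beta\gamma}$ fixes $|n,0,0\rangle$ and $|0,0,n\rangle$. For (ii) we follow the strategy of \cite{KS}: we characterize the states by linear equations and move these equations through $\rop$.

A tensor $b=(b_{\gamma_1\dots\gamma_d})$ of rank $d$ is regarded as a row vector, with $T_i$ acting on its $i$-th index. The \emph{tensor of a marking} is $b=\sum_Gu_Gb_G$. In the linear type $d=1$ and $b_{\{\alpha\}}=e_\alpha$. In the quadratic types $d=2$ and
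\begin{equation}
b_{\{\alpha\}}=e_\alpha\otimes e_\alpha,\qquad b_{\{\alpha<\alpha'\}}=e_\alpha\otimes e_{\alpha'}-p\,e_{\alpha'}\otimes e_\alpha .
\end{equation}
We write $\sigma$ for the involution that exchanges the two layers of every pair, and also for the induced permutation of the Fock spaces.

\medskip
\noindent(A) \emph{If $J$ has no idle layers, then $b\,T_1\cdots T_d\,\Omega_{JK}=b\,\Omega_{JK}$.}
\medskip

A path that turns onto an idle layer of $K$ contains an annihilation operator acting on the vacuum, and a path that crosses it acquires the factor $\ko=1$. Such layers may thus be deleted. Then $T$ is a product of matrices $X_{GH}$ whose entries act in different spaces, and it is enough to treat $J=G$, $K=H$. Put $z=u_H/u_G$ and $\omega=\omega_{GH}(z)$. In the linear type the claim reads $(1-\ko)\omega=z\ao^+\omega$ and $\ao^-\omega=z(1-\ko')\omega$, and both equations follow from (\ref{om1}).

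In the quadratic types the claim is equivalent, by (\ref{inv}), to $bT_2\omega=b\wT_1\omega$. We have $\wT_{\sigma\varepsilon,\sigma\gamma}=\sigma T_{\varepsilon\gamma}\sigma$, and every basis vector occurring in $\omega$ is fixed by $\sigma$. With $w_\gamma=b_{\sigma\gamma,\gamma}$ the claim becomes
\begin{equation}\label{check}
w_\gamma T_{\gamma\varepsilon}\,\omega=w_\varepsilon\,\sigma T_{\varepsilon\gamma}\,\omega .
\end{equation}
This is symmetric in $\gamma,\varepsilon$. It holds for $\gamma=\varepsilon$ because $T_{\gamma\gamma}$ is diagonal. For two single layers the remaining condition is $\ao^-\omega=z\ao^+\omega$, which holds.

For $G=\{1,2\}$ and $H=\{3\}$ the non-zero off-diagonal entries are
\[
T_{21}=\ao^-_{23}\ao^+_{13},\quad T_{13}=\ao^-_{13},\quad T_{31}=\ko'_{23}\ao^+_{13},\quad T_{23}=\ao^-_{23}\ko'_{13},\quad T_{32}=\ao^+_{23}.
\]
For $G=\{1\}$ and $H=\{3,4\}$ they are
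\[
T_{34}=\ao^+_{13}\ao^-_{14},\quad T_{13}=\ao^-_{13},\quad T_{31}=\ao^+_{13}\ko_{14},\quad T_{14}=\ko_{13}\ao^-_{14},\quad T_{41}=\ao^+_{14}.
\]
On $|0,0\rangle+c|1,1\rangle$ the conditions (\ref{check}) reduce to $c(1-p^2)=z$ in the first case and to $c\kappa(1-\kappa^2)=z$ in the second. This agrees with (\ref{om2}).

For $G=\{1,2\}$ and $H=\{3,4\}$ we have $(w_1,\dots,w_4)=u_G(-p,1,-pz,z)$, $T_{12}=T_{43}=0$, and
\begin{align*}
T_{21}&=\ao^-_{23}\ao^+_{13}\ko_{14}+\ko_{23}\ao^-_{24}\ao^+_{14},&
T_{34}&=-p(\ao^+_{23}\ao^-_{24}\ko_{14}+\ko_{23}\ao^+_{13}\ao^-_{14}),\\
T_{13}&=\ao^-_{13},& T_{31}&=\ao^+_{23}\ao^-_{24}\ao^+_{14}-p\ko_{23}\ao^+_{13}\ko_{14},\\
T_{14}&=\ko_{13}\ao^-_{14},& T_{41}&=-p\ko_{24}\ao^+_{14},\\
T_{23}&=-p\ao^-_{23}\ko_{13},& T_{32}&=\ao^+_{23}\ko_{24},\\
T_{24}&=\ao^-_{23}\ao^+_{13}\ao^-_{14}-p\ko_{23}\ao^-_{24}\ko_{14},& T_{42}&=\ao^+_{24}.
\end{align*}
The state satisfies $\ao^-_{23}\omega=z\ao^+_{14}\omega$, $\ao^-_{24}\omega=-pz\ao^+_{13}\omega$, $\ko_{23}\omega=\ko_{14}\omega$ and the $\sigma$-images of these relations. They give $T_{21}\omega=T_{34}\omega=0$ and
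\begin{gather*}
T_{13}\omega=-pz\ao^+_{24}\omega,\qquad T_{31}\omega=-p\ao^+_{13}\omega,\qquad T_{24}\omega=z\ao^+_{13}\omega,\\
T_{14}\omega=z\ko_{13}\ao^+_{23}\omega,\qquad T_{23}\omega=-pz\ko_{13}\ao^+_{14}\omega .
\end{gather*}
This proves (\ref{check}), and hence (A).

\medskip
\noindent(B) \emph{In the setting of {\rm(A)}, let $G$ be the last cell of $J$ and let $M=X_{GK}T'$, where the entries of $T'$ act in other Fock spaces and its columns labelled by $G$ are those of the unit matrix. If $b\,M_1\cdots M_d\Psi=b\Psi$, then $\Psi=\Omega_{GK}\otimes\Psi'$ and $b\,T'_1\cdots T'_d\Psi'=b\Psi'$.}
\medskip

Let $\beta$ be the last layer of $G$. Take the component $\beta$ of the equation if $d=1$, and the component $(\beta,\sigma\beta)$ if $d=2$. By (\ref{paths}) it has the form
\begin{equation}\label{peel}
c\,(1-\lambda^{\no})\Psi=D\Psi .
\end{equation}
Here $c\neq0$ is the corresponding component of $b$, $\no$ is the degree in $F_{GK}$, $\lambda$ is $q_\beta$ or $q_\beta^2$, and $D$ acts in $F_{GK}$ and raises $\no$ by $d$. Thus $\Psi$ is determined recursively by its part $\vac\otimes\Psi'$ with $\no=0$. By (A) the solution is $\Omega_{GK}\otimes\Psi'$, and (A) also gives the equation for $\Psi'$. This proves (B). Cells of $b$ on further layers play no role in the argument. Repeated use of (B) shows that the equation in (A) determines $\Omega_{JK}$ up to a factor.

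Now assume (ii) and put $\Psi=\Omega_{IJ}\otimes\Omega_{IK}\otimes\Omega_{JK}$. The factors of $\rop_{IJK}$ that involve an idle layer of $I$ or $K$ act trivially, so we may delete these layers. By (A), the equation $bM_1\cdots M_d\Psi=b\Psi$ holds for $M=X_{JK}X_{IK}X_{IJ}$. By (\ref{LYB}), the state $\rop_{IJK}^{-1}\Psi$ satisfies it for $M=X_{I,J\cup K}X_{JK}$. Applying (B) first to the cells of $I$ and then to those of $J$, we find that $\rop_{IJK}^{-1}\Psi$ is a multiple of $\Psi$. Both states are normalized, so (\ref{bs}) holds.

\bigskip

The converse rests on two further statements about $T=X_{JK}$. Call a tensor \emph{split} if $b=b_J+b_K$, where $b_J$ has all its indices in $J$ and $b_K$ has all its indices in $K$. Let $\psi\in F_{JK}$ be a normalized state, and suppose that
\begin{equation}\label{master}
b\,T_1\cdots T_d\,\psi=b'\psi,\qquad b=b_J+b_K,\quad b'=b_J+b'_K .
\end{equation}
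By (\ref{inv}) this is equivalent to
\begin{equation}\label{moved}
b\,T_2\cdots T_d\,\psi=b'\,\wT_1\psi .
\end{equation}

\medskip
\noindent(C) \emph{If $d\geq3$, then $b_K=b_K'=0$. If in addition the states $A_{\beta\gamma}\psi$, $\beta\in J$, are linearly independent for some $\gamma\in K$, then $b_J=0$.}
\medskip

The right side of (\ref{moved}) vanishes whenever the indices $\gamma_2,\dots,\gamma_d$ are not all in one stack. Take $\gamma_2=\beta\in J$ and all other indices in $K$. By (\ref{paths}), the part of degree one is
\[
\rho^{d-2}\sum_{\gamma\in K}b_{\gamma_1\gamma\gamma_3\dots\gamma_d}\,C_{\gamma\beta}\vac=0 .
\]
The vectors $C_{\gamma\beta}\vac$ are linearly independent, so $b_K=0$. With all indices in $K$, the vacuum part of (\ref{moved}) now gives $b'_K=0$.

For the second assertion take $\gamma_d=\gamma$ and all other indices in $J$:
\[
\sum_{\beta_2,\dots,\beta_d\in J}b_{\gamma_1\beta_2\dots\beta_d}\,P_{\beta_2\gamma_2}\cdots P_{\beta_{d-1}\gamma_{d-1}}A_{\beta_d\gamma}\,\psi=0 .
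\]
The matrix $P$ is triangular with invertible diagonal entries, so the factors $P$ can be removed one at a time from the left. The assumed independence then gives $b_J=0$, and (C) is proved. The argument is modelled on the classical fact that a non-degenerate form of degree at least three has a unique decomposition into indecomposable direct summands \cite{H}.

\medskip
\noindent(D) \emph{If $b_K$ and $b_K'$ are not both zero, then $d\leq2$, $b=b'$ is the tensor of a marking without idle layers in $J$, and $\psi=\Omega_{JK}$. Every split tensor $c$ of rank $d$ with $c_K\neq0$ and $c\,T_1\cdots T_d\psi=c\psi$ is proportional to $b$.}
\medskip

The bound $d\leq2$ is (C). Let $d=1$ and $b_K\neq0$. For the last layer $\beta$ of $J$, equation (\ref{master}) gives $b_\beta(1-q_\beta^{\no_\beta})\psi=\sum_{\gamma\in K}b_\gamma C_{\gamma\beta}\psi$. The right side is non-zero in degree one, so $b_\beta\neq0$. This equation is (\ref{peel}), with the layers $\gamma$ for which $b_\gamma=0$ taken as idle. Hence $\psi=\Omega_{\beta K}\otimes\psi'$, and $\psi'$ satisfies (\ref{master}) with $X_{J\setminus\beta,K}$ in place of $T$. Continuing, we obtain $\psi=\Omega_{JK}$ and $b=b'$. If instead $b'_K\neq0$, the same reasoning applied to $b'\wT\psi=b\psi$ gives $b=b'$, and we are in the previous case. The one-particle part of $\psi$ determines all ratios $b_\gamma/b_\beta$, which proves the uniqueness.

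Let $d=2$. With both indices in $K$, the vacuum part of (\ref{moved}) gives $b_K=b_K'$. The component $(\beta,\gamma)\in J\times K$ is
\begin{equation}\label{JK}
\sum_{\beta'\in J}b_{\beta\beta'}A_{\beta'\gamma}\psi=\sum_{\gamma'\in K}b_{\gamma'\gamma}\wT_{\gamma'\beta}\psi .
\end{equation}
Choose $\gamma$ so that the column $(b_{\gamma'\gamma})_{\gamma'}$ is non-zero. By (\ref{paths}) the right sides, for $\beta\in J$, are linearly independent already in degree one. Hence the matrix $b_J$ is invertible and the states $A_{\beta\gamma}\psi$, $\beta\in J$, are linearly independent.

Consider the linear space of all split $c$ with $cT_1T_2\psi=c\psi$. If $c_K\neq0$, then $c_J$ is invertible by what was just shown. If $c_K=0$, then (\ref{JK}) for $c$ gives $c_J=0$. Since $c_J-\lambda b_J$ is singular for some $\lambda\in\mathbb{C}$, this space is spanned by $b$. On split tensors $g$ and $g'$ agree, so by (\ref{rtt}) the space is stable under $g$. Therefore $bg=\kappa b$ with $\kappa\in\{q,-q^{-1}\}$. With $p=-\kappa^{-1}$ this means
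\begin{equation}\label{eig}
b_{\alpha\alpha}=0\ \text{ unless }q_\alpha=\kappa,\qquad b_{\beta\alpha}=-p\,b_{\alpha\beta}\quad(\alpha<\beta).
\end{equation}

Now form the tensor of rank four
\begin{equation}
Z=(b\otimes b)\,g_2(g_1-g_3),
\end{equation}
where $g_i$ acts on the indices $i,i+1$, and define $Z'$ in the same way with $g'$. By (\ref{rtt}), $ZT_1T_2T_3T_4\psi=Z'\psi$. We claim that $Z$ is split. Write $[JKJK]$ for $b_J$ in the positions $1,3$ times $b_K$ in the positions $2,4$, and similarly for the other patterns. The mixed part of $(b\otimes b)g_2$ is $h[JJKK]+[JKJK]+[KJKJ]$. The operator $g_1-g_3$ sends these three terms to
\[
0,\qquad [KJJK]-[JKKJ],\qquad [JKKJ]-[KJJK],
\]
whose sum is zero. The same holds for $Z'$, so $Z=Z'$ is split. Both parts of (C) apply, and we conclude that
\begin{equation}\label{re}
Z=0 .
\end{equation}

Equation (\ref{re}) is a form of the constant twisted reflection equation; see \cite{N} for its standard solutions and \cite{AM} for the graded case. Under the condition (\ref{eig}) it can be solved directly. Let $\theta(\cdot)$ be $1$ if its argument is true and $0$ otherwise. The components of $Y=(b\otimes b)g_2$ are
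\[
Y_{\alpha\beta\gamma\delta}=q_\beta^{\theta(\beta=\gamma)}b_{\alpha\gamma}b_{\beta\delta}+h\,\theta(\beta<\gamma)\,b_{\alpha\beta}b_{\gamma\delta}.
\]
For $\alpha<\beta$ this gives
\[
Z_{\beta\beta\alpha\alpha}=(q_\beta-q_\alpha)b_{\beta\alpha}^2,\qquad Z_{\beta\alpha\alpha\beta}=-h(1+\kappa q_\alpha)b_{\beta\alpha}^2 .
\]
So an off-diagonal entry $b_{\alpha\beta}$ can be non-zero only if $q_\alpha=q_\beta=p$. If $q_\alpha=p$ and $\beta>\gamma$ are different from $\alpha$, then
\[
Z_{\alpha\alpha\beta\gamma}=(p-1)b_{\alpha\beta}b_{\alpha\gamma}.
\]
Hence every row of $b$ has at most one non-zero entry. Call a layer idle if its row is zero. The other layers fall into single cells with parameter $\kappa$ and pairs with parameter $p$. Finally, for $\alpha$ and $\beta$ in different cells,
\[
Z_{\alpha,\beta,\sigma\alpha,\sigma\beta}=h\bigl(\theta(\alpha<\beta)-\theta(\sigma\alpha<\sigma\beta)\bigr)\,b_{\alpha,\sigma\alpha}b_{\beta,\sigma\beta}.
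\]
If $\alpha<\beta<\sigma\alpha$, this forces $\sigma\alpha<\sigma\beta<\alpha$, which is absurd. So only idle layers lie between the members of a pair, and $b$ is the tensor of a marking. There are no idle layers in $J$ because $b_J$ is invertible, and $\psi=\Omega_{JK}$ by (B). This proves (D).

\bigskip

We can now finish the proof of the theorem. Suppose that
\begin{equation}\label{pure}
\rop_{IJK}\,\psi_{IJ}\otimes\psi_{IK}\otimes\psi_{JK}=\psi'_{IJ}\otimes\psi'_{IK}\otimes\psi'_{JK}.
\end{equation}
The primed states may be taken normalized. For the vacuum of $F_{IJ}\otimes F_{IK}$ we have $\langle0|\rop_{IJK}=\langle0|$, so $\psi'_{JK}=\psi_{JK}$. By the mirror symmetry $\psi'_{IJ}=\psi_{IJ}$.

In the rows $I$ and the columns $J\cup K$, equation (\ref{LYB}) reads
\[
\rop_{IJK}\,UT=U'\,\rop_{IJK},\qquad U=(A^{IJ},\,P^{IJ}A^{IK}),\quad U'=(P^{IK}A^{IJ},\,A^{IK}),
\]
where superscripts indicate the blocks of $X_{IJ}$ and $X_{IK}$. The entries of $U$ commute with those of $T=X_{JK}$. Choose rows $\alpha_1,\dots,\alpha_d\in I$, use this relation $d$ times in (\ref{pure}), and apply $\langle0|$. The result is
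\begin{equation}\label{bb}
b\,T_1\cdots T_d\,\psi_{JK}=b'\psi_{JK},\qquad
b_{\gamma_1\dots\gamma_d}=\langle0|U_{\alpha_1\gamma_1}\cdots U_{\alpha_d\gamma_d}|\psi_{IJ}\otimes\psi_{IK}\rangle,
\end{equation}
where $b'$ is defined in the same way from $U'$ and $\psi'_{IK}$. A component with exactly $m$ indices in $K$ involves only the part of $\psi_{IK}$, or of $\psi_{IK}'$, of degree $m$.

Assume first that $\psi_{IK}$ and $\psi'_{IK}$ are not both equal to the vacuum, and let $d$ be the least positive degree occurring in either of them. Then $b$ and $b'$ are split, with
\[
b_J=b'_J=\langle0|A\cdots A|\psi_{IJ}\rangle,\qquad b_K=\langle0|A\cdots A|\psi_{IK}\rangle,\qquad b'_K=\langle0|A\cdots A|\psi'_{IK}\rangle .
\]
By (\ref{sep}) we can choose the rows so that $b_K$ and $b_K'$ are not both zero. By (D), $d\leq2$ and $\psi_{JK}=\Omega_{JK}$ for the marking of $J,K$ with the tensor $b$.

Apply the same argument to $\rop_{KJI}$. The mirror image of $\omega_{GH}(z)$ is $\omega_{HG}(zt_H/t_G)$, where $t_{\{\alpha\}}=1-q_\alpha$ in the linear type, while in the quadratic types $t_G=1$ for a single layer and $t_G=p^3$ for a pair. So the mirror map preserves the form (\ref{Om}), replacing $u_G$ by $1/(t_Gu_G)$. Hence $\psi_{IJ}=\Omega_{IJ}$ for a second marking, of $I,J$, with the same $d$ and without idle layers in $J$.

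To compare the two markings on $J$, let $\widehat J$ be a copy of $J$ carrying the second marking. The state $\Omega_{IJ}\otimes\Omega_{I\widehat J}\otimes\Omega_{J\widehat J}$ built from the second marking satisfies (\ref{bs}). Apply (\ref{bb}) to it, with the same rows as before. We find that the split tensor formed by $b_J$ and its copy on $\widehat J$ satisfies the equation in (A) for $\Omega_{J\widehat J}$. By the uniqueness in (D), $b_J$ is a multiple of the tensor of the second marking on $J$. This multiple is non-zero, and the tensor determines the type, the cells and the numbers $u_G$. After a common rescaling of the $u_G$ in the second marking, the two markings therefore combine into one marking of $I,J,K$.

It remains to identify the middle state. Put $\xi=\psi_{IK}-\Omega_{IK}$ and $\xi'=\psi'_{IK}-\Omega_{IK}$. Since (ii) implies (\ref{bs}), equations (\ref{pure}) and (\ref{bb}) hold with $\xi,\xi'$ in place of $\psi_{IK},\psi'_{IK}$. Suppose that $e\geq1$ is the least degree occurring in $\xi$ or $\xi'$. For every choice of $e$ rows we get $cT_1\cdots T_e\psi_{JK}=c'\psi_{JK}$, where $c=\langle0|A\cdots A|\xi\rangle$ and $c'=\langle0|A\cdots A|\xi'\rangle$ have all their indices in $K$. Take the components of this equation with the first index in $J$ and the others in $K$. As in (C), their parts of degree one give $c=0$, and then $c'=0$. This contradicts (\ref{sep}). Thus $\xi=\xi'=0$ and (ii) holds.

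Assume now that $\psi_{IK}=\psi'_{IK}=\vac$. By the conservation laws, $\rop_{IJK}$ fixes $x\otimes\vac\otimes y$ for all homogeneous parts $x$ of $\psi_{IJ}$ and $y$ of $\psi_{JK}$. So (i) follows from the next statement.

\medskip
\noindent(E) \emph{If $x,y$ are homogeneous and $v=x\otimes\vac\otimes y\neq0$ satisfies $\rop_{IJK}v=\lambda v$, then $\lambda=1$ and no layer of $J$ is occupied in both $x$ and $y$.}
\medskip

We use induction on $|J|$, starting from the empty set. Let $\beta$ be the last layer of $J$, so that $\rop_{IJK}=\rop'\rop_\beta$ with $\rop_\beta=\rop_{I\beta K}$ and $\rop'=\rop_{I,J\setminus\beta,K}$. Let $v_{mn}$ be the part of $v$ of degree $m$ in $F_{I\beta}$ and degree $n$ in $F_{\beta K}$. By (\ref{top}) and $\rop_{\alpha\beta\gamma}^2=1$,
\begin{equation}\label{tri}
\rop_\beta^{\pm1}v_{mn}=q_\beta^{mn}v_{mn}+\bigl(\text{terms of degrees }(m-j,n-j),\ j>0\bigr).
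\end{equation}
The operator $\rop'$ does not act in $F_{I\beta}\otimes F_{\beta K}$, and the induction hypothesis applies to the coefficient of each basis vector of this space.

Let $m_1$ be the largest $m$ occurring in $v$, and let $n_0$ and $n_1$ be the smallest and the largest $n$. The difference $m-n$ is conserved and takes the value $m_1-n_0$ only on $v_{m_1n_0}$. So $v_{m_1n_0}$ is itself an eigenvector of $\rop_{IJK}$. Since $\rop'$ is invertible, the lower terms in $\rop_\beta v_{m_1n_0}$ vanish. Comparing the two signs in (\ref{tri}) gives $q_\beta^{2m_1n_0}=1$, that is, $m_1n_0=0$. Then $\rop'v_{m_1n_0}=\lambda v_{m_1n_0}$, and $\lambda=1$ by induction. The top part of the eigenvalue equation now reads $\rop'v_{m_1n_1}=q_\beta^{-m_1n_1}v_{m_1n_1}$, so $m_1n_1=0$ by induction. Hence $\beta$ is not occupied in both states, and $\rop_\beta v=v$. Finally $\rop'v=v$, and induction applies to the remaining layers. This completes the proof of (E) and of the theorem.

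\bigskip

Two special cases are of particular interest. The eigenvector problem of \cite{S} has $J$ and $K$ single layers with parameter $q$, and $I$ consisting of two layers with parameter $-q^{-1}$. Let $I$ consist of any number of such layers. The type $\kappa=-q^{-1}$ is excluded, since $J$ cannot be cut into pairs. Up to idle layers, there are thus exactly two families of normalized solutions with $\psi_{IK}\neq\vac$. Either the fermions form consecutive pairs $|0,0\rangle+c|1,1\rangle$ and the boson is in the state $\chi_2$, or each fermion is in a state $|0\rangle+c|1\rangle$ and the boson is in the state $\chi_1$.

The second case is the $k$-layer version of the problem solved by $\chi_1$ and $\chi_2$. Here the normalization can be dropped.

\medskip
\emph{Let $I,J,K$ be copies of a stack of $k$ layers with parameter $q$. Let $\psi\neq0$ be any state of the $k^2$ bosons, and let $x,y\neq0$. Then $x^{\no}\psi\otimes(xy)^{\no}\psi\otimes y^{\no}\psi$ is an eigenvector of $\rop_{IJK}$ if and only if $\psi$ is a multiple of the vacuum or of}
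\begin{equation}\label{cor}
\bigotimes_{G,H}\omega_{GH}(u_H/u_G),
\end{equation}
\emph{where $G,H$ run over the cells of one marking of the stack without idle layers. The factors are either all $\chi_1$, or all $\chi_2$, or, for even $k$, all given by the last line of {\rm(\ref{om2})}.}
\medskip

By the conservation laws we may put $x=y=1$. Let $\varphi$ be the lowest homogeneous part of $\psi$. Then $\varphi\otimes\varphi\otimes\varphi$ is an eigenvector as well. Suppose that $\varphi$ has positive degree. Let $\alpha$ be the first layer of $I$ occupied in $\varphi$, let $\beta$ be the last layer of $J$, and let $m$ be the largest occupation number of $F_{\alpha\beta}$ in $\varphi$. The factors of $\rop_{IJK}$ belonging to layers before $\alpha$ act trivially. The next one to act is $\rop_{\alpha\beta K}$, and the remaining factors are invertible and do not involve $F_{\alpha\beta}$. So $\rop_{\alpha\beta K}(\varphi\otimes\varphi\otimes\varphi)$ has no part with more than $m$ particles in $F_{\alpha\beta}$.

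On the other hand, the coefficient in $\varphi\otimes\varphi\otimes\varphi$ of a suitable basis vector of the spaces untouched by $\rop_{\alpha\beta K}$ is $|m\rangle\otimes\eta\otimes\zeta$, with non-zero homogeneous $\eta\in F_{\alpha K}$, $\zeta\in F_{\beta K}$ and $\deg\eta>0$. The part of its image in which $F_{\alpha K}$ is empty has $m+\deg\eta$ particles in $F_{\alpha\beta}$. By (\ref{top}), each pair of basis vectors from $\eta$ and $\zeta$ contributes to this part a non-zero multiple of the basis vector of $F_{\beta K}$ with the summed occupation numbers. The contribution of the lexicographically largest pair cannot cancel, and we have a contradiction.

Thus $\psi$ can be normalized and the theorem applies. If $\psi$ is not the vacuum, we are in case (ii). The equalities $\Omega_{IJ}=\Omega_{IK}$ and $\Omega_{IK}=\Omega_{JK}$ then force the markings of $K$ and of $I$ to coincide with that of $J$, which gives (\ref{cor}).

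With fermions the normalization cannot be omitted from the theorem. For instance, the operator (\ref{Nop}) fixes $|1\rangle\otimes\psi\otimes\vac$ for every $\psi$.

\bigskip

The outcome is a complete list of normalized boundary states of the $q$-oscillator lattice in the Fock representation. It also settles which two-dimensional models they produce. Suppose that the markings of the bra and the ket in (\ref{ybe}) have no idle layers. Markings of the same type then have the same cells, while the pairs of the two quadratic types involve different layers. So each stack can be cut into intervals of at most two layers that are unions of cells for both markings. By (\ref{block}),
\begin{equation}
S_{IJ}(x)=\prod_{G}^{\curvearrowleft}\prod_{H}^{\curvearrowright}S_{GH}(x),
\end{equation}
where $G$ and $H$ run over these intervals. Gluing more than two layers thus yields only the usual fusion products of the one- and two-layer $R$-matrices. Twisting $\rop_{IJK}$ by external fields yields no further states either, up to rescaling of the oscillators, since such fields take product states to product states.

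The principal new point is the completeness of the list. The existence of the bosonic quadratic families has a counterpart in the theory of quantum symmetric pairs: $\rop$ is a transition matrix between PBW bases \cite{KOY}, and the quasi $K$-matrices of types AI and AII factorize into rank one factors \cite{DK}. We have not used this correspondence. Boundaries with their own degrees of freedom, non-Fock representations and roots of unity are not covered by the theorem.

\begin{thebibliography}{99}

\bibitem{AM}
D.~Algethami and A.~Mudrov, \emph{Graded twisted reflection matrices of GL-type}, arXiv:2610.02463, 2026.

\bibitem{BS}
V.~V. Bazhanov and S.~M. Sergeev, \emph{Zamolodchikov's tetrahedron equation and hidden structure of quantum groups}, J. Phys. A \textbf{39} (2006), 3295--3310.

\bibitem{DK}
L.~Dobson and S.~Kolb, \emph{Factorisation of quasi $K$-matrices for quantum symmetric pairs}, Selecta Math. \textbf{25} (2019), arXiv:1804.02912.

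\bibitem{H}
D.~K. Harrison, \emph{A Grothendieck ring of higher degree forms}, J. Algebra \textbf{35} (1975), 123--138.

\bibitem{KV}
M.~M. Kapranov and V.~A. Voevodsky, \emph{2-categories and Zamolodchikov tetrahedra equations}, Proc. Sympos. Pure Math. \textbf{56} (1994), part 2, 177--259.

\bibitem{KO1}
A.~Kuniba and M.~Okado, \emph{Tetrahedron and 3D reflection equations from quantized algebra of functions}, J. Phys. A \textbf{45} (2012), 465206.

\bibitem{KO2}
A.~Kuniba and M.~Okado, \emph{Tetrahedron equation and quantum $R$ matrices for $q$-oscillator representations of $U_q(A^{(2)}_{2n})$, $U_q(C^{(1)}_n)$ and $U_q(D^{(2)}_{n+1})$}, Comm. Math. Phys. \textbf{334} (2015), 1219--1244.

\bibitem{KOS}
A.~Kuniba, M.~Okado and S.~Sergeev, \emph{Tetrahedron equation and generalized quantum groups}, J. Phys. A \textbf{48} (2015), 304001, arXiv:1503.08536.

\bibitem{KOY}
A.~Kuniba, M.~Okado and Y.~Yamada, \emph{A common structure in PBW bases of the nilpotent subalgebra of $U_q(\mathfrak{g})$ and quantized algebra of functions}, SIGMA \textbf{9} (2013), 049.

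\bibitem{KS}
A.~Kuniba and S.~Sergeev, \emph{Tetrahedron equation and quantum $R$ matrices for spin representations of $B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$}, Comm. Math. Phys. \textbf{324} (2013), 695--713.

\bibitem{N}
M.~Noumi, \emph{Macdonald's symmetric polynomials as zonal spherical functions on some quantum homogeneous spaces}, Adv. Math. \textbf{123} (1996), 16--77.

\bibitem{Ssuper}
S.~M. Sergeev, \emph{Supertetrahedra and superalgebras}, J. Math. Phys. \textbf{50} (2009), 083519.

\bibitem{S}
S.~M. Sergeev, \emph{Tetrahedron equations, boundary states and hidden structure of $\mathscr{U}_q(D_n^{(1)})$}, J. Phys. A \textbf{42} (2009), 082002.

\bibitem{Y}
A.~Yoneyama, \emph{Tetrahedron and 3D reflection equation from PBW bases of the nilpotent subalgebra of quantum superalgebras}, Comm. Math. Phys. \textbf{387} (2021), 481--550.

\end{thebibliography}

\end{document}
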